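# How Often On-Line Forecasting Must Fail for Mixing Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Bailey and Ryabko, no on-line forecaster is strongly consistent for all stationary ergodic binary processes. We show that this remains true for one-dependent processes, and that four-dependent processes force errors of size $1/2$ with probability one. We then determine how many errors are unavoidable, for every rate of absolute regularity. For a positive mixing rate $b_k$, the best guarantee for the expected number of errors up to time $n$ is of order $(n/\log n)(1+\sum_{k\le\log n}b_k)$. For a finitely dependent process a power of $n$ can be saved, but no fixed power can be saved for all of them. One elementary forecaster attains all these bounds.

## 1 Introduction

Suppose that a segment $X_0^{n-1}=(X_0,\dots,X_{n-1})$ of a stationary binary process with unknown law has been observed, and that we want an estimate $\hat E(X_0^{n-1})$ of
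$$p_n=E(X_n\mid X_0^{n-1}).$$
Cover [3] asked whether the error can be made to vanish almost surely for every stationary ergodic process. Bailey [2] and Ryabko [8] showed that it cannot. In the form proved by Györfi, Morvai and Yakowitz [5, Theorem 1], for every estimator there is a stationary ergodic binary process with
$$P\Big(\limsup_{n\to\infty}|\hat E(X_0^{n-1})-p_n|\ge 1/4\Big)\ge 1/8. \tag{1}$$

On the positive side, the Cesàro averages of the error can be made to vanish almost surely [2]. Morvai and Weiss [7] achieved this with a simple estimator which is also pointwise consistent whenever the conditional probability is a continuous function of the past. In the related problem of universal coding, Shields [10] and Shields and Weiss [11] showed that no rate of convergence holds for all ergodic processes, or even for all B-processes. As noted in [11], smaller classes need a separate analysis.

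Thus errors cannot be avoided, but they can be confined to times of density zero. The example behind (1) is a function of a geometrically ergodic Markov chain, and the errors which its proof exhibits are exponentially sparse. This leaves open whether finite dependence restores consistency, and how many errors a given mixing condition can force. We answer both questions, using the following notions. Logarithms are to base 2.

**Mixing classes.** Let $\beta(k)$ be the total variation distance between the joint law of $(X_{-\infty}^{-1},X_k^\infty)$ and the product of its two marginals. The process is *$m$-dependent* if $\beta(m)=0$, and it is ergodic whenever $\beta(k)\to0$. A *mixing rate* is a nonincreasing sequence $b=(b_k)_{k\ge0}$ in $[0,1]$ tending to zero. Let $\mathcal M(b)$ be the class of stationary binary processes with $\beta(k)\le b_k$ for all large $k$. Put
$$B(x)=1+\sum_{0\le k\le x}b_k,\qquad R_b(n)=\frac{n\,B(\log n)}{\log n}.$$

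**Achievable error counts.** For a given estimator let
$$N_\epsilon(n)=\#\{1\le t\le n:\ |\hat E(X_0^{t-1})-p_t|\ge\epsilon\}.$$
Strong consistency means that $N_\epsilon(n)$ is almost surely bounded for every $\epsilon>0$. A positive function $R$ is *achievable* on a class if some estimator has $EN_\epsilon(n)=O(R(n))$ for every process in the class and every $\epsilon>0$. The implied constant may depend on the process and on $\epsilon$.

Our main conclusion is that, for every positive mixing rate, $R$ is achievable on $\mathcal M(b)$ if and only if $R_b=O(R)$. For $b_k=(k+1)^{-a}$ the order of $R_b(n)$ is $n/(\log n)^a$ when $a<1$, and $n\log\log n/\log n$ when $a=1$. It is $n/\log n$ for every summable positive rate, however fast. The remaining rates vanish eventually and give the class of finitely dependent processes. There $R$ is achievable if and only if $R(n)\ge n^{1-o(1)}$.

In Section 2 we replace the constants $1/4$ and $1/8$ in (1) by the optimal ones, $1/2$ and $1$, using a four-dependent process on which such errors occur $n^{1-\delta}$ times. We also show that strong consistency is impossible for one-dependent processes. Section 3 contains the lower bound for positive mixing rates, and Section 4 the matching upper bounds. All lower bounds hold almost surely. The upper bounds hold in expectation for every rate, and almost surely when $b_k=O((\log k)^{-4})$.

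## 2 Dynamic forecasting under finite dependence

**Theorem 1.** *For any estimator and any $0<\delta<1$ there is a stationary four-dependent binary process such that, almost surely,*
$$N_{1/2}(n)\ge n^{1-\delta}\quad\text{for all large } n.$$
*In particular, $P(\limsup_n|\hat E(X_0^{n-1})-p_n|\ge1/2)=1$.*

**Remark 1.** The estimator $\hat E\equiv1/2$ shows that the size $1/2$ cannot be increased. Theorem 4 will show that no single finitely dependent process can serve for all $\delta$ against the estimator given there.

As in [8] and [5], the forecaster will be asked for bits which the data have not yet revealed. We choose these bits at random. Let $\theta$ be a countable family of independent fair bits, let $P_\theta$ be the law of the process given $\theta$, and let $\Pr$ be the joint law of $\theta$, the process and any auxiliary variables. The target $p_t$ is always computed under $P_\theta$.

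**Lemma 1.** *Let $\{\mathcal G_t\}$ be a filtration such that $X_0^{t-1}$ is $\mathcal G_t$-measurable. Suppose that on an event $A_t\in\mathcal G_t$, on which we call $t$ fresh,*
$$\Pr(X_t=1\mid\mathcal G_t)=1/2\quad\text{and}\quad p_t=X_t.$$
*Let $F(n)$ count the fresh times in $[1,n]$. If $F(n)\to\infty$ almost surely, then for any estimator, almost surely, $N_{1/2}(n)\ge F(n)/3$ for all large $n$.*

**Proof.** Let $\xi_t$ be the indicator of $\hat E(X_0^{t-1})<1/2$. On $A_t\cap\{X_t=\xi_t\}$ the error is at least $1/2$. This event belongs to $\mathcal G_{t+1}$ and has conditional probability $1_{A_t}/2$ given $\mathcal G_t$. By Lévy's conditional Borel–Cantelli lemma, the number of these events up to time $n$ is asymptotic to $F(n)/2$. $\Box$

By Fubini's theorem, a statement which holds $\Pr$-almost surely holds $P_\theta$-almost surely for almost every $\theta$. Each lower bound below follows by fixing such a $\theta$.

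**Proof of Theorem 1.** Fix $r>3$ with $2/(r-3)<\delta$. For $\ell\ge1$ define a *template* over the letters $0,1,?,*$ by
$$T_\ell=(11{*})^r\,\big(00{*}01{*}\,(??{*})^{r-3}\big)^{\ell}\,00{*}00{*}0{*}.$$
It has $2r+4\ell+5$ letters from $\{0,1\}$ and $2(r-3)\ell$ question marks. A *placement* is a template written on an interval of integers. We claim that

(A) if two different placements share at least two positions, then at some position one has a $0$ and the other a $1$.

If they start together, the last $00{*}00{*}$ of the shorter one meets $00{*}01{*}$. Otherwise let the first occupy $[1,L]$ and let the second start at $x$, where $2\le x\le L-1$. If $x=2$, they conflict at $3r+5$. If $3\le x\le L-4$, the first has two adjacent zeros within $[x,x+3r-1]$, where the second reads $(11{*})^r$. If $x\ge L-3$, the initial $11$ of the second meets a zero at $L-3$ or $L-1$. This proves (A).

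Index $\theta$ by finite binary words, and extend a given finite word one symbol at a time as follows. The next position is *forced* if some placement starts inside the word, ends at this position, and has its zeros and ones in agreement with the word. By (A) the placement is unique. The symbols under its question marks form its *key* $\kappa$. We choose the new symbol so that the symbols under the stars sum to $\theta_\kappa$ modulo 2. At an unforced position we toss a fair coin.

Let the initial word $u$ end at position $0$. The probability of the continuation $x_1^n$, $n\ge4$, is
$$2^{-n}\prod_I(1+\phi_I), \tag{2}$$
where $I$ runs over the placements inside $ux_1^n$ which end in $[1,n]$. Here $\phi_I=0$ if a zero or one of $I$ disagrees with the word. Otherwise $\phi_I=(-1)^{\theta_\kappa+\sigma}$, with $\sigma$ the sum of the symbols under the stars.

Expand (2). By (A), in a nonzero term two placements can meet only at the last position of one and the first of the other. Suppose that a placement $I$ in such a term meets $u$. Then one of the positions $1,\dots,4$ carries a star of one placement of the term and lies in no other. Indeed, if $I$ contains $1,2,3$, one of these is a nonfinal star of $I$. Otherwise $I$ ends at some $e\in\{1,2\}$. We then take $e$ if no placement of the term starts there, and $e+2$ if one does.

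Changing the symbol at this position reverses the sign of the term. So every term involving $u$ disappears when (2) is summed over $x_1^4$, and the law of $(x_5,x_6,\dots)$ does not depend on $u$. Conditioning on $x_1$ shows that this law is stationary. Conditioning on $x_1^t$ shows that it is four-dependent. Call it $P_\theta$.

Generate $X_{-4},X_{-3},\dots$ from the empty word, so that $X_0^\infty$ has law $P_\theta$, and put $\mathcal G_t=\sigma(X_{-4}^{t-1})$. Call $t$ fresh if it is forced by a placement which starts at a nonnegative time and whose key $\kappa$ has not been used before. Then $p_t=X_t$. The likelihood of the past does not involve $\theta_\kappa$, so $X_t$ is a fair bit given $\mathcal G_t$.

It remains to count fresh times. Given a large $n$, take the least $\ell$ with $2^{2(r-3)\ell}\ge4n$, and let $L=O(\log n)$ be the length of $T_\ell$. Up to time $n$, at least half of the keys of $T_\ell$ are unused. Divide $[1,n]$ into blocks of length $L+1$, discarding the remainder.

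By (A), one of the first two positions of a block is unforced. Place $T_\ell$ at the first such position. Again by (A), as long as the data agree with this placement, no position before its last is forced. So, given the past, the block contains a fresh time with probability at least $2^{-(2r+4\ell+6)}$. Hence $F(n)$ stochastically dominates a binomial variable with mean at least
$$c_r\,n^{1-2/(r-3)}/\log n$$
for some $c_r>0$. Chernoff's bound and the Borel–Cantelli lemma give $F(n)\ge3n^{1-\delta}$ eventually, and Lemma 1 applies. $\Box$

For zero-dependent, that is i.i.d., processes the sample mean is strongly consistent. The range of dependence in the next theorem is therefore the smallest possible.

**Theorem 2.** *There is an absolute constant $\epsilon_0>0$ such that for any estimator there is a stationary one-dependent binary process with*
$$P\Big(\limsup_{n\to\infty}|\hat E(X_0^{n-1})-p_n|\ge\epsilon_0\Big)=1.$$

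**Proof.** A stationary one-dependent binary process is determined by the probabilities of the words $1^r$ (cf. [1]), and we prescribe these. Let $\lambda>0$ be a small absolute constant. In this proof $C$ denotes absolute constants which do not depend on $\lambda$. Put $\theta_0=0$, let $\theta_1,\theta_2,\dots$ be fair bits, and set
$$\alpha_r=\lambda^r(r+1)^2,\qquad a_r=(1+\theta_r)\alpha_r,\qquad m_{s,r}=\frac{\alpha_{s+r+1}}{\alpha_s\alpha_r}=\lambda\Big(\frac1{s+1}+\frac1{r+1}\Big)^2.$$
Then $m_{s,r}\le4\lambda$, and $\sum_{s+r=j}m_{s,r}\le7\lambda$ for every $j$.

Define $P=P_\theta$ on words by
$$P(1^r)=a_r,\qquad P(u01^r)=P(u)a_r-P(u1^{r+1}).$$
Induction on the number of zeros in $v$ gives $P(u0v)+P(u1v)=P(u)P(v)$ for all words $u,v$, possibly empty. So $P$ defines a stationary one-dependent process, provided that it is positive.

For a word $y$ which is empty or ends in zero, define $q_r(y)$ by $q_r(\emptyset)=a_r$ and $q_r(u0)=P(u01^r)/P(u)$. Then
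$$q_r(y1^s0)=a_r-\frac{q_{s+r+1}(y)}{q_s(y)}. \tag{3}$$
If $\alpha_i/2\le q_i(y)\le2\alpha_i$ for all $i$, the fraction is at most $4m_{s,r}\alpha_r$. By induction,
$$a_r-16\lambda\alpha_r\le q_r(y)\le a_r, \tag{4}$$
which proves positivity. Given the past $y$, the next run of ones has length $s\ge0$ with probability
$$\pi_s(y)=\frac{q_s(y)-q_{s+1}(y)}{q_0(y)}\in[\alpha_s/2,\,3\alpha_s].$$

Fix $k\ge1$, and let a tilde indicate that $\theta_{k+1}$ has been flipped. After the past $y1^k$, the conditional probability of a one is
$$\frac{q_{k+1}(y)}{q_k(y)}=\frac{\alpha_{k+1}}{\alpha_k}\Big(\frac{1+\theta_{k+1}}{1+\theta_k}+O(\lambda)\Big).$$
The flip changes it by at least $\lambda/3$. Put $\epsilon_0=\lambda/6$.

Next we show that the flip is hard to detect. Let $\Delta_r(y)=|q_r(y)-\tilde q_r(y)|/\alpha_r$ and $D(y)=\sum_r\alpha_r\Delta_r(y)^2$. By (3) and (4),
$$\Delta_r(y1^s0)\le1_{\{r=k+1\}}+Cm_{s,r}\big(\Delta_{s+r+1}(y)+\Delta_s(y)\big).$$
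Since $\alpha_s\alpha_rm_{s,r}^2=\alpha_{s+r+1}m_{s,r}$, the two bounds on $m_{s,r}$ give
$$\sum_s\pi_s(y)D(y1^s0)\le3\alpha_{k+1}+C\sum_{s,r}\alpha_s\alpha_rm_{s,r}^2\big(\Delta_{s+r+1}(y)^2+\Delta_s(y)^2\big)\le3\alpha_{k+1}+C\lambda D(y).$$
We have $D(\emptyset)=\alpha_{k+1}$. So for small $\lambda$, the expectation of $D$ after any number of runs is at most $6\alpha_{k+1}$. Also
$$|\pi_s-\tilde\pi_s|\le C(\alpha_s\Delta_s+\alpha_{s+1}\Delta_{s+1}+\alpha_s\Delta_0).$$
Thus the $\chi^2$ divergence, and hence the Kullback–Leibler divergence, of $\pi(y)$ from $\tilde\pi(y)$ is at most $CD(y)$.

Let $K\ge1$ and $J=\lceil K/\alpha_k\rceil$. By the chain rule, the Kullback–Leibler divergence between the two laws of the first $J$ runs is at most $CK$. By (4), one of these runs has length at least $k$ with probability at least $1-e^{-K/2}$.

Let $E_k$ be the event that the error is less than $\epsilon_0$ at the first time when the past ends in $1^k$. It suffices to show that $G=\bigcap_{k\ge k_0}E_k$ is $\Pr$-null for each $k_0$. Given $0<\eta<1$, choose an event $H$, depending on finitely many coordinates of $\theta$ and $X_0^\infty$, with $\Pr(G\triangle H)\le\eta$. Take $k\ge k_0$ so large that $H$ depends only on $\theta_1^k$ and $X_0^{k-1}$.

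Let $\Pr'$ be the image of $\Pr$ under the map which flips $\theta_{k+1}$ and keeps the data. This map preserves $H$ and sends $E_k$ into its complement, so $\Pr'(H\cap E_k)\le\Pr(H\setminus E_k)\le\eta$. For an event $A$ determined by $\theta$ and the first $J$ runs, the data processing inequality gives $\Pr(A)\log(1/\Pr'(A))\le CK+1$. Apply this to the part of $H\cap E_k$ on which one of these runs has length at least $k$. We obtain
$$\Pr(G)\le\eta+e^{-K/2}+\frac{CK+1}{\log(1/\eta)}.$$
Let $\eta\to0$ and then $K\to\infty$. $\Box$

**Remark 2.** The constant $\epsilon_0$ is small. We do not know whether four can be reduced in Theorem 1.

## 3 Processes with a prescribed mixing rate on which errors are frequent

**Theorem 3.** *Let $b$ be a mixing rate with $b_k>0$ for all $k$, and let $R$ be a positive function with $\limsup_nR_b(n)/R(n)=\infty$. Then there are times $n_j\to\infty$ such that for any estimator some process in $\mathcal M(b)$ satisfies*
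$$\lim_{j\to\infty}\frac{N_{1/2}(n_j)}{R(n_j)}=\infty\quad\text{almost surely.}$$

**Proof.** We first construct a process with values in $\{0,1\}^3$, and then write it in binary. The hidden bits will be masked by sums of coin tosses, so that deleting a short stretch of data removes the dependence which they create.

*Construction.* Stage $j\ge1$ has the parameters
$$D_j=\max(4^j,L_{j-1}),\qquad\ell_j=\lceil4\log n_j/D_j\rceil,\qquad L_j=\ell_jD_j,$$
where $L_0=0$. The number $n_j$ is chosen at the end of the proof, after the earlier stages. It will be large, so that $\ell_j\ge4$.

Let $W_j$ consist of the words $0^\rho1u1$ of length $L_j$, where $\rho=\lceil\log L_j\rceil+1$ and $u$ does not contain $0^\rho$. This is a standard synchronization code (cf. Gilbert [4]). Two occurrences of words from $W_j$ cannot overlap, and a union bound gives $|W_j|\ge2^{L_j-5}/L_j$. We can therefore choose $g:W_j\to\{0,\dots,\ell_j-2\}$ with
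$$\#\{w\in W_j:g(w)\ge r\}=\big\lfloor2^{L_j-j-5}\,b_{120rD_j}/L_j\big\rfloor,\qquad1\le r\le\ell_j-2. \tag{5}$$

Let $M_i,V_i,Y_i^\circ$, $i\in\mathbb Z$, be independent fair bits. A *window* of stage $j$ is an occurrence in $M$ of a word $w\in W_j$. Cut it into segments of length $D_j$, numbered $1,\dots,\ell_j$, and append $g(w)$ further segments of the same length. Windows of one stage are disjoint, and so are their appended parts.

By induction on $j$, *mark* in each of the segments $2,\dots,\ell_j-1$ the first position not marked at a lower stage. In each appended segment, call a *pivot* the first position which is not a pivot of a lower stage. These positions exist, because in an interval of length $D_j$ a stage $l<j$ has at most $D_j/D_l+2\le3D_j4^{-l}$ marks, and the same bound holds for its pivots.

Two locality properties follow by induction. Since $D_j\ge L_{j-1}$, the marks of a window depend only on its word. Since $L_j\ge2L_{j-1}$, whether $i$ is a pivot of a window starting at $s$ depends only on $M_s^{i-1}$.

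If $i$ is the $r$th pivot of a window with word $w$, let $S_i$ be the set of marks of this window in the segments whose number is congruent to $r$ modulo $g(w)$. The sets $S_i$ are pairwise disjoint. Index $\theta$ by the pairs $(w,r)$ and put
$$Y_i=\theta_{w,r}+\sum_{h\in S_i}V_h\pmod2.$$
At all other positions put $Y_i=Y_i^\circ$. For every $\theta$, the process $Z_i=(M_i,V_i,Y_i)$ is stationary.

*Mixing.* Fix $\theta$ and $k$. Obtain $Z'$ from $Z$ by restoring $Y_i^\circ$ at the pivots $i\ge k$ of windows which start before time $0$. Call these the crossing pivots. By locality, $(Z')_k^\infty$ is independent of $Z_{-\infty}^{-1}$.

For a crossing pivot $i$, the interval $[0,k)$ lies within its window and the appended part. If $k\ge6g(w)D_j$, this interval contains at least $6g(w)-1$ whole segments. At least $g(w)$ consecutive ones among them carry marks of the window, so $S_i$ meets $[0,k)$.

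Condition on an $M$ for which this inequality holds at every crossing pivot. Each of the corresponding $Y_i$ then has a summand $V_h$, $0\le h<k$, which enters no other coordinate of $(Z_{-\infty}^{-1},Z_k^\infty)$. Hence this pair has the same conditional law as $(Z_{-\infty}^{-1},(Z')_k^\infty)$.

Any other $M$ has, for some $j$, a window of stage $j$ starting in $(-2L_j,0)$ with $g(w)>k/(6D_j)$. By (5) this has probability at most $\sum_j2^{-j-4}b_{20k}=b_{20k}/16$. Replacing the law of $(Z')_k^\infty$ by that of $Z_k^\infty$ in the product measure costs at most the same amount again. Therefore
$$\beta_Z(k)\le b_{20k}. \tag{6}$$

*Binary coding.* Holroyd and Liggett [6, Corollary 6] proved that a shift of finite type supports a stationary finitely dependent process, provided that the possible return times of some allowed pattern have greatest common divisor one. Apply this to the symbols $1,\dots,10$ with the transitions $c\to c+1$ for $c\le9$, $9\to1$ and $10\to1$. We get a stationary $m_0$-dependent process $\Phi$, for some $m_0$, which divides the integers into cells of lengths 9 and 10. Take it independent of everything else.

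Number the cells so that cell $0$ contains time $0$. In cell $i$ write
$$1\,1\,0\,M_i\,0\,V_i\,0\,Y_i\,0,$$
followed by another zero if the length is 10. This defines $X$. It is stationary, because a time shift renumbers the cells by an amount independent of the stationary process $Z$. The word $11$ occurs exactly at the beginnings of cells.

At least $k'=\lfloor k/10\rfloor-1$ cells lie strictly between those containing times $-1$ and $k$. Read $Z$ backwards from the former cell and forwards from the latter. Given $\Phi$, the joint law of these two sequences is within $\beta_Z(k')$ of the product of their marginals, and these marginals do not depend on $\Phi$. For $k\ge\max(m_0,40)$ the sequences $\Phi_{-\infty}^{-1}$ and $\Phi_k^\infty$ are independent, so (6) gives
$$\beta_X(k)\le\beta_Z(k')\le b_{20k'}\le b_k.$$
Thus $P_\theta\in\mathcal M(b)$ for every $\theta$.

*Counting errors.* Let $\mathcal G_t$ be generated by $M,V,Y^\circ,\Phi$ and $X_0^{t-1}$. Call the time at which $Y_i$ is written fresh if $i$ is a pivot of a window, of stage $j$ say, which starts at some $s\ge1$ and whose word has no occurrence starting in $(-2L_j,s)$. The relevant bit $\theta_{w,r}$ has then not entered $X_0^{t-1}$, so $X_t$ is fair given $\mathcal G_t$. The observed past shows the cell boundaries, $M_s^i$ and $V_s^i$, so $p_t=X_t$ by locality.

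Write $n=n_j$ and $L=L_j$, and let $Q$ be the number of pivots of the stage $j$ windows starting in $[1,n/20]$. For large $n$ they are all written by time $n$. They are all fresh unless two of the words of length $L$ starting in $(-2L,n/20]$ coincide, and this has probability at most $n^22^{-L}\le n^{-2}$.

Now $Q$ is a sum of $\lfloor n/20\rfloor$ terms, each at most $L$, and terms at distance $L$ or more are independent. Hence $\operatorname{Var}Q\le nL^3$. By (5), each term has mean at least
$$\frac{2^{-j-5}}L\,\Sigma-L2^{-L},\qquad\text{where }\ \Sigma=\sum_{r=1}^{\ell_j-2}b_{120rD_j}.$$
Monotonicity of $b$ gives $B(L)\le1+120D_j(1+\Sigma)$, and $\Sigma\ge b_{120D_j}>0$. Also $\log n\le L\le5\log n$ for large $n$. It follows that $EQ\ge2c_jR_b(n)$ for large $n$, where $c_j>0$ does not depend on $n$.

By Chebyshev's inequality, $\Pr(F(n)\ge c_jR_b(n))\ge1-2^{-j}$ for all large $n$, whatever the later stages are. Choose such an $n=n_j$ with $c_jR_b(n_j)\ge j\max(R(n_j),1)$. The Borel–Cantelli lemma and Lemma 1 complete the proof. $\Box$

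## 4 A forecaster which attains these limits

For $2^j\le t<2^{j+1}$ put $k=\lceil j/2\rceil$. Call $s\in[2^j,t)$ a *match* for $t$ if $X_{s-k}^{s-1}=X_{t-k}^{t-1}$. Let $\hat E(X_0^{t-1})$ be the average of $X_s$ over the matches, or zero if there are none. This is a variant of the estimator in [7]. It uses no knowledge of $b$ or $\epsilon$.

**Theorem 4.** *For this estimator and every $\epsilon>0$ the following hold.*

1. *For every mixing rate $b$ and every process in $\mathcal M(b)$, $EN_\epsilon(n)=O(R_b(n))$.*
2. *If moreover $b_k=O((\log k)^{-4})$, then $N_\epsilon(n)=O(R_b(n))$ almost surely.*
3. *For every stationary finitely dependent binary process there is a $\delta>0$, depending on the process and on $\epsilon$, such that $N_\epsilon(n)=O(n^{1-\delta})$, both in expectation and almost surely.*

Write $p_t^{(k)}=E(X_t\mid X_{t-k}^{t-1})$ and $p^{(k)}=p_0^{(k)}$, for $0\le k\le\infty$. We need two bounds on the effect of truncating the past. The first step of the next proof, which passes to mutual information, is known; see Sharan, Kakade, Liang and Valiant [9].

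**Lemma 2.** *For every stationary binary process and $1\le k\le l\le\infty$,*
$$E\big(p^{(l)}-p^{(k)}\big)^2\le\frac1k\Big(5+4\sum_{g<k}\beta(g)\Big).$$

**Proof.** Put $v_i=E(p^{(\infty)}-p^{(i)})^2$. This sequence is nonincreasing, and the left side is at most $v_k$. Let
$$\iota=\log\frac{P(X_0^{k-1}\mid X_{-\infty}^{-1})}{P(X_0^{k-1})}.$$
The chain rule and Pinsker's inequality give $E\iota\ge\sum_{i<k}v_i\ge kv_k$. For $0\le g<k$,
$$\iota\le\log\frac{P(X_g^{k-1}\mid X_{-\infty}^{-1})}{P(X_g^{k-1})}-\log P(X_0^{g-1}\mid X_g^{k-1}).$$
The set on which the first term exceeds $1$ has at least twice as much mass under the joint law as under the product law, so its probability is at most $2\beta(g)$. The second term exceeds $2g$ with probability at most $2^g2^{-2g}$. Thus
$$P(\iota>2g+1)\le2\beta(g)+2^{-g}.$$
For $g\ge k$, the bound $\iota\le-\log P(X_0^{k-1})$ gives $P(\iota>2g+1)\le2^{-g}$. Now use $E\iota\le1+2\sum_{g\ge0}P(\iota>2g+1)$. $\Box$

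Finite dependence does not make the remote past irrelevant once the intervening symbols are known, as Theorem 1 shows. The next lemma says that its influence is nevertheless exponentially rare.

**Lemma 3.** *For a stationary $m$-dependent binary process and $\gamma>0$, there are $C,c>0$ such that*
$$P\big(|p^{(l)}-p^{(k)}|>\gamma\big)\le Ce^{-ck}\qquad\text{for all }k\le l<\infty.$$

**Proof.** We may assume $m\ge1$. Write $P(u)$ for the probability of a word $u$. Then
$$\sum_{a\in\{0,1\}^m}P(uav)=P(u)P(v). \tag{7}$$
Fix $x\in\{0,1\}^m$ with $P(x)>0$. Let $S$ be the supremum of $P(uxv)/(P(u)P(v))$ over all words $u,v$ of positive probability. By (7), $0<S\le1$. Define
$$\Delta(u,v)=SP(u)P(v)-P(uxv)\ge0,\qquad d(u,v)=\frac{\Delta(u,v)}{SP(u)P(v)}.$$
Let $P(1\mid v)=P(v1)/P(v)$. We have
$$P(1\mid v)=(1-d(u,v))\,P(1\mid uxv)+\frac{\Delta(u,v1)}{SP(u)P(v)}.$$
Since $\Delta(u,v0)+\Delta(u,v1)=\Delta(u,v)$, the last term lies in $[0,d(u,v)]$. Hence
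$$|P(1\mid uxv)-P(1\mid v)|\le d(u,v). \tag{8}$$
By (7), the sum of $\Delta(yau,va'z)$ over $a,a'\in\{0,1\}^m$ is $P(y)\Delta(u,v)P(z)$. The terms are nonnegative, so
$$d(yau,va'z)\le d(u,v)\,\frac{P(y)P(u)}{P(yau)}\,\frac{P(v)P(z)}{P(va'z)}. \tag{9}$$

Put $\tau=2^{-m}/10$ and $\eta=\gamma\tau^2/2$. Call a word *good* if it can be written as $uxv$ with $d(u,v)\le\eta$. We claim that for some $L$, the word $X_1^L$ is good with probability at least $9/10$.

By the definition of $S$, there is a word $W=u_0xv_0$ with $P(W)>0$ and $\Delta(u_0,v_0)\le\eta P(W)/100$. An occurrence of $W$ at a given place in $X_1^L$ gives a factorization $X_1^L=uxv$, where $u$ ends in $u_0$ and $v$ begins with $v_0$. The values $\Delta(u,v)$ over all such $u,v$ sum to $\Delta(u_0,v_0)$. If $d(u,v)>\eta$, then $P(uxv)\le\Delta(u,v)/\eta$. So the expected number of occurrences with $d(u,v)>\eta$ is at most $LP(W)/100$, and with probability at least $49/50$ there are fewer than $LP(W)/2$ of them. By the ergodic theorem, the total number of occurrences exceeds $LP(W)/2$ with probability tending to one. This proves the claim. Fix such an $L$.

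Choose $q=\lfloor k/(L+2m)\rfloor$ disjoint blocks in $X_{-k}^{-1}$, each of the form $awa'$ with $|a|=|a'|=m$ and $|w|=L$. For a given block write
$$X_{-k}^{-1}=y\,awa'\,z,\qquad X_{-l}^{-1}=y'\,awa'\,z.$$
Consider four conditions:

(a) $w$ is good;

(b) $P(yau)\ge\tau P(y)P(u)$ for every prefix $u$ of $w$;

(c) the same holds with $y'$ in place of $y$;

(d) $P(va'z)\ge\tau P(v)P(z)$ for every suffix $v$ of $w$.

Condition (a) fails independently in different blocks, with probability at most $1/10$. For fixed $y$ and $a$, the minimal words $u$ violating the inequality in (b) form a prefix-free set, so their probabilities sum to at most one. Thus, given $y$, condition (b) fails with probability at most $2^m\tau=1/10$. The same holds for (c) given $y'$, and for (d) given $z$.

Apply the Azuma–Hoeffding inequality to each condition separately, reading the blocks from right to left for (d). Outside an event of probability at most $4e^{-2(0.15)^2q}$, each condition fails in fewer than $q/4$ blocks. Then some block satisfies all four. For this block write $w=uxv$ with $d(u,v)\le\eta$. By (9) and (8), both $p^{(k)}$ and $p^{(l)}$ are within $\eta/\tau^2=\gamma/2$ of $P(1\mid va'z)$. $\Box$

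**Proof of Theorem 4.** Put $\gamma=\epsilon/5$, and consider the times $t\in[2^j,2^{j+1})$, with $k=\lceil j/2\rceil$. Call $t$ *bad* if $|p_t-p_t^{(k)}|>\gamma$, and let $U_j$ be the number of bad times. Let $H_j$ be the number of times $t$ which have no match, or for which the average of $X_s-p_s$ over the matches exceeds $\gamma$ in absolute value.

Along the successive occurrences of a fixed context $X_{s-k}^{s-1}$, the variables $X_s-p_s$ are martingale differences. The Azuma–Hoeffding inequality gives
$$EH_j\le2^k\Big(1+2\sum_{i\ge1}e^{-2\gamma^2i}\Big)=O(2^{j/2}). \tag{10}$$

Suppose that $t$ is counted by neither $U_j$ nor $H_j$, and that at most a fraction $\gamma$ of its matches are bad. Since $p_s^{(k)}=p_t^{(k)}$ at every match, the error at $t$ is at most $4\gamma<\epsilon$. If a context occurs at $h$ bad times, then at most $h/\gamma$ of its occurrences have more than a fraction $\gamma$ of bad matches. (A similar count is used in [7].) So the number of errors of size at least $\epsilon$ in $[2^j,2^{j+1})$ is at most
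$$(1+1/\gamma)U_j+H_j. \tag{11}$$

For a process in $\mathcal M(b)$, Lemma 2 and Markov's inequality give $EU_j=O(2^jB(j)/j)$. Summing (11) over $j\le\log n$ proves the first assertion.

For the second, note that now $B(x)/x=O((\log x)^{-4})$. Put $K=2^k$. Then $U_j\le U_j'+U_j''$, where $U_j'$ counts the times with $|p_t-p_t^{(K)}|>\gamma/2$, and $U_j''$ counts those with $|p_t^{(K)}-p_t^{(k)}|>\gamma/2$. By Lemma 2,
$$EU_j'=O(2^jj^{-4}),\qquad EU_j''=O(2^jB(j)/j).$$
Each indicator in $U_j''$ depends on $K$ consecutive symbols, so
$$\operatorname{Var}U_j''=O\big(2^j(K+B(2^j))\big)=O(4^jj^{-4}).$$
Each of $H_j$, $U_j'$ and $U_j''-EU_j''$ therefore exceeds $2^j/j$ with probability $O(j^{-2})$. By the Borel–Cantelli lemma, (11) is almost surely $O(2^jB(j)/j)$, and we sum as before.

For a finitely dependent process, Lemma 3 and (10) show that (11) has expectation $O(2^{(1-2\delta)j})$ for some $0<\delta\le1/4$. By Markov's inequality and the Borel–Cantelli lemma it is almost surely $O(2^{(1-\delta)j})$. Summing over $j$ proves the third assertion. $\Box$

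The lower and upper bounds together give the characterization announced in the Introduction.

**Theorem 5.** *Let $b$ be a mixing rate and $R$ a positive function.*

1. *If $b_k>0$ for all $k$, then $R$ is achievable on $\mathcal M(b)$ if and only if*
$$\frac n{\log n}\Big(1+\sum_{k\le\log n}b_k\Big)=O(R(n)).$$
2. *If $b_k=0$ for some $k$, then $R$ is achievable on $\mathcal M(b)$ if and only if $n^{1-\delta}=O(R(n))$ for every $\delta>0$.*

**Proof.** Sufficiency follows from Theorem 4. If the condition in the first part fails, Theorem 3 and Fatou's lemma give, for any estimator, a process in $\mathcal M(b)$ with $EN_{1/2}(n_j)/R(n_j)\to\infty$. If the condition in the second part fails for some $\delta$, we may assume $\delta<1$. Theorem 1 then gives a process in $\mathcal M(b)$ with $EN_{1/2}(n)\ge n^{1-\delta}/2$ for all large $n$. $\Box$
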